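\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Circ}{\mathbb S^1}
\newcommand{\Hi}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\de}{\mathrm d}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\title[The iteration theorem for stationary Lorentzian geodesics]
{A short proof of the iteration theorem\\ for closed geodesics in stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Javaloyes, de Lima and Piccione on the
Morse index of the iterates of a closed geodesic in a stationary Lorentzian
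manifold. Completing a square removes the timelike direction from the index
form, and leaves an unconstrained form with positive definite leading term.
Singular and non singular geodesics are treated together, and the
semi-continuity of the index function and the bound on its jumps are obtained
at every point of the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed spacelike geodesic $\gamma$ in a Lorentzian manifold has infinite Morse
index. In the presence of a timelike Killing field $\mathcal K$, a finite index
$\mu(\gamma)$ is recovered by allowing only variations through curves whose
velocity has constant product with $\mathcal K$ (see \cite{BMP, GMPT}). If the
value of the constant is prescribed as well, one gets the \emph{restricted index}
$\mu_0(\gamma)$. Multiplicity results in the style of Gromoll and Meyer \cite{GM}
depend on the behavior of these numbers along the sequence of iterates $\gamma^N$.

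For Riemannian geodesics, Bott \cite{Bott} expressed the index of $\gamma^N$ as
the sum, over the $N$-th roots of unity, of a step function on the circle.
Javaloyes, de Lima and Piccione \cite[Theorem~5.1]{JLP} proved the stationary
Lorentzian counterpart. They found a step function $\Lambda_\gamma$ whose sums
give $\mu_0(\gamma^N)$, they showed that $\mu(\gamma^N)-\mu_0(\gamma^N)$ does not
depend on $N$, and they located and estimated the jumps of $\Lambda_\gamma$.
Their proof works on the constrained spaces of vector fields throughout. It
shows that these spaces vary continuously with the point of the circle and that
the index form is essentially positive on them, and it finds the kernel by
computing the $L^2$-adjoints of the constraints. For the so-called
\emph{singular} geodesics the continuity breaks down at the point $1$. These
geodesics need a separate discussion, and for them the point $1$ is excluded
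from the estimates.

We prove the whole theorem, without that exception
(Theorem~\ref{thm:main}), by solving the constraint. Adding a square to the
index form gives a form $Q$ that depends only on the components of the fields
orthogonal to $\mathcal K$ (Lemma~\ref{thm:square}). The remaining component of a
constrained field is recovered by one integration (Lemma~\ref{thm:lift}). The
form $Q$ is of Riemannian type, and its dependence on the point of the circle is
controlled by multiplying the fields by $e^{i\theta t}$. Families of constrained
subspaces, adjoints of the constraints and the distinction between singular and
non singular geodesics are then unnecessary. No result of \cite{JLP} is used.
From analysis we need only the compactness of the inclusion $H^1\subset L^2$ on
an interval, the spectral theorem for compact self-adjoint operators, and the
regularity of weak solutions of linear ordinary differential equations.

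The ingredients have a long history. The passage to $Q$ is the linear version of
Routh's elimination of a cyclic variable. For periodic orbits of positive
definite Lagrangians, this reduction and its effect on the Morse index are
studied by Bolotin and Treschev \cite[\S\,6]{BT}, whose construction is the
closest to ours. In geometry the same idea underlies O'Neill's comparison of
index forms in a Riemannian submersion \cite{ON} and Wilking's transversal Jacobi
equation \cite{Wil}. Caponio, Javaloyes and Piccione \cite{CJP} extended
O'Neill's results to semi-Riemannian submersions, and applied them to focal
points along geodesics orthogonal to a timelike Killing field. The integration by
parts in Lemma~\ref{thm:square} is also behind the orthogonal splittings used in
\cite{BMP, GMPT, JLP}. The decomposition over the roots of unity is Bott's, in the
form given to it in \cite[\S\,4]{JLP}, and the multiplication by $e^{i\theta t}$
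is the usual device of Floquet theory. Our contribution is the observation that
these tools suffice for the full theorem, with a dimension count taking care of
the point $1$. We know of no earlier proof other than the original one; the later
semi-Riemannian iteration formulas of \cite{HPY, JP} concern spectral flows of
the unconstrained problem.

\smallskip

As in \cite{JLP}, the argument is carried out for abstract Morse--Sturm systems.
Section~\ref{sec:reduction} describes the reduction, and
Sections~\ref{sec:nullity} and~\ref{sec:index} draw its consequences for the
nullity and for the index. The theorem on closed geodesics is stated and deduced
in Section~\ref{sec:geodesics}. The last section, which is not needed for the
proof, comments on the singular case and gives an example.

\section{On the reduction of a Morse--Sturm system of index one}
\label{sec:reduction}

\subsection{Data and notation}\label{sub:data}
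We fix:
\begin{itemize}
\item[(a)] a real vector bundle $E$ over $\R/\Z$, with a nondegenerate fiber metric
$g$ of index $1$ and a compatible covariant derivative $V\mapsto V'$;
\item[(b)] a continuous field $R$ of $g$-symmetric endomorphisms of $E$;
\item[(c)] a $C^2$-section $Y$ of $E$ such that $Y''=RY$ and $y:=-g(Y,Y)>0$.
\end{itemize}
We complexify $E$ and extend $g$ to a Hermitian form, linear in the first
variable. A \emph{field} is a map $\R\ni t\mapsto V(t)\in E_{t\bmod1}\otimes\C$
which is locally of class $H^1$. The shift $(SV)(t)=V(t+1)$ acts on fields. Its
restriction to the finite dimensional space of solutions of $V''=RV$ is the
\emph{Poincar\'e map} $\mathfrak P$. Note that $\mathfrak PY=Y$, so that $1$ is
always an eigenvalue of $\mathfrak P$.

For fields $V,W$ and an integer $N\ge1$, put:
\[
I_N(V,W)=\int_0^N\big[g(V',W')+g(RV,W)\big]\,\de t,\qquad
C_V=g(V',Y)-g(V,Y'),
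\]
and write $I=I_1$. Identities involving derivatives are understood almost
everywhere. Given $\rho$ in the unit circle $\Circ\subset\C$, a field or a function
$V$ is \emph{$\rho$-periodic} if $V(t+1)=\rho V(t)$. Let $\Hi^\rho$ be the space
of $\rho$-periodic fields; if $V\in\Hi^\rho$, then $C_V$ is $\rho$-periodic too.
The constrained spaces are:
\begin{align*}
\Hi_0^\rho&=\{V\in\Hi^\rho: C_V=0\},\\
\Hi_0(N)&=\{V: S^NV=V,\ C_V=0\},\\
\Hi_*(N)&=\{V: S^NV=V,\ C_V\ \text{is constant}\}.
\end{align*}
We denote by $\Lambda(\rho)$ and $\nu(\rho)$ the index and the nullity of $I$ on
$\Hi_0^\rho$, and by $\mu_0(N)$ and $\mu(N)$ the indexes of $I_N$ on $\Hi_0(N)$ and
on $\Hi_*(N)$.

Here the index of a Hermitian form is the supremum of the dimensions of its
negative definite subspaces, and the nullity is the dimension of its kernel. The
index is additive over orthogonal direct sums. When it is finite, the sum of index
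and nullity is the supremum of the dimensions of the negative semi-definite
subspaces.\footnote{Both facts follow by splitting off a negative definite
subspace of maximal dimension. On its orthogonal complement the form is
nonnegative and, by the Cauchy--Schwarz inequality, it vanishes only on the
kernel. Additivity is obvious if one summand has infinite index.}

\subsection{Elimination of the timelike direction}
Let $\X^\rho$ be the space of $\rho$-periodic fields that are pointwise orthogonal
to $Y$. Each $V\in\Hi^\rho$ can be written uniquely as $V=X+fY$, where
$X\in\X^\rho$ and $f$ is a $\rho$-periodic function, locally of class $H^1$. We
write $X=\pi V$. Observe that:
\begin{equation}\label{eq:C}
C_{X+fY}=C_X-yf'.
\end{equation}
Define a Hermitian form on $\Hi^\rho$ and a linear functional on $\X^\rho$ by:
\[
Q(V,W)=I(V,W)+\int_0^1\frac{C_V\,\overline{C_W}}{y}\,\de t,\qquad
\ell(X)=\int_0^1\frac{C_X}{y}\,\de t.
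\]

\begin{lem}\label{thm:square}
If $V\in\Hi_0^\rho$ and $W\in\Hi^\rho$, then $I(V,W)=Q(\pi V,\pi W)$.
\end{lem}
\begin{proof}
Let $U$ and $fY$ be in $\Hi^\rho$. Since $g(RU,Y)=g(U,Y'')$, we have:
\begin{align*}
g\big(U',(fY)'\big)+g(RU,fY)
&=\bar f'\,g(U',Y)+\bar f\,\big[g(U',Y')+g(U,Y'')\big]\\
&=\bar f'\,C_U+\big[\bar f\,g(U,Y')\big]'.
\end{align*}
The function $\bar f\,g(U,Y')$ has period $1$, because $|\rho|=1$. Hence
$I(U,fY)=\int_0^1\bar f'C_U\,\de t$, and from $C_{fY}=-yf'$ we get $Q(U,fY)=0$.
Thus the fields $fY$ lie in the kernel of $Q$, and $Q(V,W)=Q(\pi V,\pi W)$.
Finally, $Q(V,W)=I(V,W)$ when $C_V=0$.
\end{proof}

\begin{lem}\label{thm:lift}
The map $X+fY\mapsto\big(X,f(0)\big)$ is an isomorphism from $\Hi_0^\rho$ onto
\begin{equation}\label{eq:lift}
\big\{(X,z)\in\X^\rho\oplus\C:\ \ell(X)=(\rho-1)z\big\}.
\end{equation}
In particular, $\pi:\Hi_0^\rho\to\X^\rho$ is an isomorphism if $\rho\ne1$.
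\end{lem}
\begin{proof}
Given $(X,z)\in\X^\rho\oplus\C$, by \eqref{eq:C} the only function $f$ with
$f(0)=z$ and $C_{X+fY}=0$ is $f(t)=z+\int_0^t(C_X/y)\,\de s$. As $f'$ is
$\rho$-periodic, the difference $f(t+1)-\rho f(t)$ is constant. Its value at $t=0$
is $\ell(X)-(\rho-1)z$, so $f$ is $\rho$-periodic exactly when this number vanishes.
\end{proof}

\subsection{The reduced form}
Let $a(\rho)$ be the index of $Q$ on $\X^\rho$, and let $b(\rho)$ be the sum of its
index and its nullity.

\begin{lem}\label{thm:reduced}
The numbers $a(\rho)$ and $b(\rho)$ are finite, and each $\rho_0\in\Circ$ has a
neighborhood on which $a(\rho)\ge a(\rho_0)$ and $b(\rho)\le b(\rho_0)$.
\end{lem}
\begin{proof}
For $X\in\X^\rho$, differentiating $g(X,Y)=0$ gives $C_X=2g(X',Y)$. Therefore:
\begin{equation}\label{eq:Q}
Q(X,X)=\int_0^1\big[\,|X'|^2+g(RX,X)\big]\,\de t,\quad\text{where}\quad
|v|^2:=g(v,v)+\frac{4\,|g(v,Y)|^2}{y}.
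\end{equation}
The Hermitian metric $|\cdot|^2$ is positive definite, since
$|w+zY|^2=g(w,w)+3y|z|^2$ for $w\in Y^\perp$ and $z\in\C$.

Give $\X^{\rho_0}$ the Hilbert norm defined by
$\|X\|^2=\int_0^1\big(|X'|^2+|X|^2\big)\,\de t$. The difference $Q(X,X)-\|X\|^2$ is
continuous in the $L^2$-norm, and the inclusion $H^1\subset L^2$ is compact. So
$Q$ is represented by the identity plus a compact self-adjoint operator. The
spectral theorem gives $\delta>0$ and a splitting
$\X^{\rho_0}=F_-\oplus F_0\oplus F_+$, where $F_0$ is the kernel, $F_-$ and $F_0$ are
finite dimensional, and $\pm Q(X,X)\ge\delta\|X\|^2$ on $F_\pm$. In particular
$a(\rho_0)=\dim F_-$ and $b(\rho_0)=\operatorname{codim}F_+$ are finite.

If $\rho=\rho_0e^{i\theta}$, multiplication by $e^{i\theta t}$ is an isomorphism
from $\X^{\rho_0}$ to $\X^\rho$, and by \eqref{eq:Q}:
\begin{align*}
\big|Q(e^{i\theta t}X,e^{i\theta t}X)-Q(X,X)\big|
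&=\Big|\int_0^1\big(|X'+i\theta X|^2-|X'|^2\big)\,\de t\Big|\\
&\le\big(|\theta|+\theta^2\big)\|X\|^2.
\end{align*}
When $|\theta|+\theta^2<\delta$, the form $Q$ is thus negative definite on
$e^{i\theta t}F_-$ and positive definite on $e^{i\theta t}F_+$. This gives
$a(\rho)\ge\dim F_-$ and $b(\rho)\le\operatorname{codim}F_+$.
\end{proof}

\section{On the nullity function}\label{sec:nullity}

\begin{prop}\label{thm:kernel}
If $\rho\ne1$, the kernel of $I$ on $\Hi_0^\rho$ is $\Ker(\mathfrak P-\rho)$.
\end{prop}
\begin{proof}
Let $V$ be in the kernel and let $W\in\Hi^\rho$. By Lemma~\ref{thm:lift} there is
$W_0\in\Hi_0^\rho$ with $\pi W_0=\pi W$, and Lemma~\ref{thm:square} gives
$I(V,W)=I(V,W_0)=0$. The integrand of $I(V,W)$ has period $1$, and any test field
on an interval of length less than $1$ has a $\rho$-periodic extension. Hence $V$
is a weak, and so a classical, solution of $V''=RV$ on $\R$, with
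$\mathfrak PV=\rho V$.

Conversely, let $V$ be a $\rho$-periodic solution. Then
$(C_V)'=g(RV,Y)-g(V,RY)=0$, and a $\rho$-periodic constant is zero, so
$V\in\Hi_0^\rho$. Integration by parts gives $I(V,W)=0$ for all $W\in\Hi^\rho$.
\end{proof}

\section{On the index function}\label{sec:index}

\subsection{The sum over the roots of unity}
\begin{prop}\label{thm:fourier}
For every $N\ge1$:
\[
\mu_0(N)=\sum_{\rho^N=1}\Lambda(\rho),\qquad
\mu(N)=\mu(1)+\sum_{\rho^N=1,\ \rho\ne1}\Lambda(\rho).
\]
\end{prop}
\begin{proof}
Since $C_{SV}(t)=C_V(t+1)$, the shift $S$ acts on $\Hi_0(N)$ and on $\Hi_*(N)$. On
these spaces it preserves $I_N$, and $S^N$ is the identity. Each of them is
therefore the direct sum of the eigenspaces of $S$, whose eigenvalues are $N$-th
roots of unity. The sum is $I_N$-orthogonal, because
$I_N(V,W)=\rho\bar\sigma I_N(V,W)$ if $SV=\rho V$ and $SW=\sigma W$.

The $\rho$-eigenspace in $\Hi_0(N)$ is $\Hi_0^\rho$. In $\Hi_*(N)$ it is $\Hi_*(1)$
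if $\rho=1$, and it is again $\Hi_0^\rho$ if $\rho\ne1$, because then the
$\rho$-periodic constant $C_V$ vanishes. On each eigenspace $I_N=N\cdot I$, and we
conclude by the additivity of the index.
\end{proof}

\subsection{On the size of the jumps}
\begin{prop}\label{thm:jumps}
The functions $\Lambda$ and $\nu$ are finite, and each $\rho_0\in\Circ$ has a
neighborhood on which:
\[\Lambda(\rho_0)\le\Lambda(\rho)\le\Lambda(\rho_0)+\nu(\rho_0).\]
\end{prop}
\begin{proof}
For $\rho\ne1$, Lemmas~\ref{thm:square} and~\ref{thm:lift} identify $I$ on
$\Hi_0^\rho$ with $Q$ on $\X^\rho$, so that:
\[\Lambda(\rho)=a(\rho),\qquad\Lambda(\rho)+\nu(\rho)=b(\rho).\]
For $\rho=1$, they identify $I$ on $\Hi_0^1$ with the form $Q\oplus0$ on
$\Ker(\ell)\oplus\C$. Restricting $Q$ to $\Ker(\ell)$, which has codimension at most
$1$ in $\X^1$, lowers the maximal dimension of a negative semi-definite subspace
by $0$ or $1$. The summand $\C$ raises that dimension by $1$, and does not affect
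the index. Hence:
\[\Lambda(1)\le a(1),\qquad b(1)\le\Lambda(1)+\nu(1)\le b(1)+1.\]
This proves finiteness. Now let $\rho\ne\rho_0$ be close to $\rho_0$. Then
$\rho\ne1$, and Lemma~\ref{thm:reduced} gives:
\[
\Lambda(\rho_0)\le a(\rho_0)\le a(\rho)=\Lambda(\rho)\le b(\rho)\le b(\rho_0)
\le\Lambda(\rho_0)+\nu(\rho_0).\qedhere
\]
\end{proof}

\section{The iteration theorem for closed geodesics}\label{sec:geodesics}

\subsection{The Morse--Sturm system of a closed geodesic}
Let $(M,\mathfrak g)$ be a Lorentzian manifold with a timelike Killing field
$\mathcal K$ and curvature tensor
$\mathcal R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$. Let $\gamma:\R/\Z\to M$ be a
non constant closed geodesic, spacelike as in \cite{JLP}, and put
$\gamma^N(s)=\gamma(Ns)$. We apply the preceding sections to the normal bundle
$E=\dot\gamma^\perp$, with the induced metric and covariant derivative, and to:
\[
R=\mathcal R(\dot\gamma,\cdot)\,\dot\gamma,\qquad
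Y=\mathcal K-\frac{\mathfrak g(\mathcal K,\dot\gamma)}
{\mathfrak g(\dot\gamma,\dot\gamma)}\,\dot\gamma.
\]
Condition (c) holds, because $\mathcal K$ is a Jacobi field along $\gamma$, the
product $\mathfrak g(\mathcal K,\dot\gamma)$ is constant, and
$\mathfrak g(Y,Y)\le\mathfrak g(\mathcal K,\mathcal K)<0$. Any periodic timelike
Jacobi field along $\gamma$ may replace $\mathcal K$, since its product with
$\dot\gamma$ is affine and periodic, hence constant. No orientability is assumed.

In terms of initial data, $\mathfrak P$ is the linearized Poincar\'e map
$\mathfrak P_\gamma$, which sends $\big(J(0),J'(0)\big)$ to $\big(J(1),J'(1)\big)$
for every normal Jacobi field $J$. By definition, $\mu(\gamma)$ and $\mu_0(\gamma)$
are the indexes of $I$ on the real fields in $\Hi_*(1)$ and in $\Hi_0(1)$;
complexification does not change them. The substitution $t=Ns$ turns the index
form of $\gamma^N$ into $N\cdot I_N$, and its constraint function into $N\cdot C_V$.
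Thus:
\begin{equation}\label{eq:dictionary}
\mu(\gamma^N)=\mu(N),\qquad\mu_0(\gamma^N)=\mu_0(N).
\end{equation}
The space $\Hi_0(1)=\Hi_0^1$ is the kernel of the functional $V\mapsto C_V$ on
$\Hi_*(1)$. So $\mu_0(\gamma)=\Lambda(1)$ is finite, and
$\epsilon_\gamma:=\mu(\gamma)-\mu_0(\gamma)$ is $0$ or $1$.

Finally, set $\Lambda_\gamma=\Lambda$ and $N_\gamma=\nu$. These are the functions so
denoted in \cite{JLP}. Indeed, a $\rho$-periodic field is determined by its
restriction to $[0,1]$, and in a parallel frame with holonomy $T$ the condition on
this restriction reads $TV(1)=\rho V(0)$.

\subsection{The main result}
\begin{teo}\label{thm:main}
Let $\gamma$ be as above, and let $N\ge1$. Then:
\begin{enumerate}
\item\label{itm:1}
$\mu(\gamma^N)=\mu(\gamma)+\sum\limits_{k=1}^{N-1}\Lambda_\gamma\big(e^{2\pi ik/N}\big)
=\epsilon_\gamma+\sum\limits_{k=1}^{N}\Lambda_\gamma\big(e^{2\pi ik/N}\big)$.
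\item\label{itm:2}
$\mu_0(\gamma^N)=\sum\limits_{k=1}^{N}\Lambda_\gamma\big(e^{2\pi ik/N}\big)$.
\item\label{itm:3}
$\Lambda_\gamma$ is constant near each point of $\Circ$ that is not an eigenvalue of
$\mathfrak P_\gamma$.
\item\label{itm:4}
At every $\rho\in\Circ$ the limits
$\Lambda_\gamma^\pm(\rho)=\lim\limits_{\theta\to0^\pm}\Lambda_\gamma(\rho e^{i\theta})$
exist, and:
\[\Lambda_\gamma(\rho)\le\Lambda_\gamma^\pm(\rho)\le\Lambda_\gamma(\rho)+N_\gamma(\rho).\]
In particular,
$\big|\Lambda_\gamma^+(\rho)-\Lambda_\gamma^-(\rho)\big|\le N_\gamma(\rho)$.
\item\label{itm:5}
$\epsilon_{\gamma^N}=\epsilon_\gamma$.
\end{enumerate}
\end{teo}
\begin{proof}
By \eqref{eq:dictionary} and the equality
$\mu(\gamma)=\epsilon_\gamma+\Lambda_\gamma(1)$, statements \eqref{itm:1} and
\eqref{itm:2} are Proposition~\ref{thm:fourier}. Their difference is \eqref{itm:5}.
If $\rho$ is not an eigenvalue of $\mathfrak P_\gamma$, then $\rho\ne1$ because
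$\mathfrak PY=Y$. So $N_\gamma(\rho)=0$ by Proposition~\ref{thm:kernel}, and
Proposition~\ref{thm:jumps} gives \eqref{itm:3}. As there are finitely many
eigenvalues, $\Lambda_\gamma$ is a step function. Its one-sided limits therefore
exist, and Proposition~\ref{thm:jumps} gives \eqref{itm:4}.
\end{proof}

This contains \cite[Theorem~5.1]{JLP}, where the point $1$ is set aside in
\eqref{itm:3} and \eqref{itm:4} when $\gamma$ is singular. The jump
$|\Lambda_\gamma^+(\rho)-\Lambda_\gamma^-(\rho)|$ is also bounded by
$\dim\Ker(\mathfrak P_\gamma-\rho)$. For $\rho\ne1$ this follows from
Proposition~\ref{thm:kernel}. At $\rho=1$ the two limits agree, since conjugation
of fields shows that $\Lambda_\gamma(\bar\rho)=\Lambda_\gamma(\rho)$.

\section{Final remarks and an example}

The geodesic $\gamma$ is called \emph{singular} in \cite{JLP} if $Y'$ is everywhere
proportional to $Y$. Since $C_X=-2g(X,Y')$ for $X\in\X^1$, this happens exactly when
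$\ell$ vanishes on $\X^1$. The equation in \eqref{eq:lift} then becomes $0=0$ at
$\rho=1$, which accounts for the discontinuity of the family $\Hi_0^\rho$ at that
point. The spaces $\X^\rho$ are unaffected, and for this reason no case distinction
was needed above. The following example shows that $\Lambda_\gamma$ itself can be
discontinuous at $1$, whether or not $\gamma$ is singular.

\begin{example}
Fix $\alpha\in\R$ and $\kappa>0$. For $u\in\R$, $t\in\R/\Z$ and $|x|$ small, consider
\[\mathfrak g=-(\de u+\alpha x\,\de t)^2+(1-\kappa x^2)\,\de t^2+\de x^2,\]
with $\mathcal K=\partial_u$ and the closed geodesic $\gamma(t)=(0,t,0)$. Let
$V=f\partial_u+\xi\partial_x$. Expanding the energy to second order, and the product
of the velocity with $\mathcal K$ to first order, we find:
\[
I(V,V)=\int_0^1\big(|\xi'|^2-\kappa|\xi|^2-|f'+\alpha\xi|^2\big)\,\de t,\qquad
C_V=-(f'+\alpha\xi).
\]
Hence $Q(V,V)=\int_0^1\big(|\xi'|^2-\kappa|\xi|^2\big)\,\de t$ and
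$\ell(\xi\partial_x)=-\alpha\int_0^1\xi\,\de t$. By Fourier series, $a(e^{i\theta})$
is the number of integers $k$ such that $(\theta+2\pi k)^2<\kappa$.

If $\alpha=0$ and $\kappa=4\pi^2$, then $\gamma$ is singular, $\Lambda_\gamma(1)=1$,
and $\Lambda_\gamma(\rho)=2$ for all $\rho\ne1$.

If $\alpha\ne0$ and $\kappa<4\pi^2$, then $\gamma$ is not singular and $Q$ is positive
definite on $\Ker(\ell)\subset\X^1$. So $\Lambda_\gamma(1)=0$ and $N_\gamma(1)=1$,
while $\Lambda_\gamma^\pm(1)=a(1)=1$. Thus the inequality $\Lambda(1)\le a(1)$ can be
strict, and the upper bound for $\Lambda_\gamma^\pm$ in Theorem~\ref{thm:main} is
attained. Moreover, $\partial_x\in\Hi_*(1)$ and
$I(\partial_x,\partial_x)=-\kappa-\alpha^2<0$, so that $\epsilon_\gamma=1$.
\end{example}

\end{document}
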